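\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Almost Invariant Sets and Uniform Mean Convergence]
{Almost Invariant Sets and the Uniform Mean Ergodic Theorem: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Adams and Nobel proved that zero entropy characterizes the families of sets on which the
averages of every ergodic transformation converge uniformly in mean. They also proved that,
on a family of positive entropy, uniformity fails for a generic conjugate of any invertible
ergodic transformation. We give a short proof of both theorems, in which their tower
construction is replaced by a triangle inequality involving an almost invariant set of
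measure one half. The proof does not need invertibility, and it gives an explicit lower bound
for averages of every length.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $T$ be a measure preserving transformation of a probability space $(\X,\calS,\mu)$.
Write $\|\cdot\|$ for the norm of $L^1(\mu)$ and $I_C$ for the indicator of a set $C$, and put
\[
M_n f \, = \, \frac1n \sum_{i=0}^{n-1} f \circ T^i ,
\qquad
e_n(T,C) \, = \, \| M_n I_C - \mu(C) \| .
\]
When $T$ is ergodic, the mean ergodic theorem says that $e_n(T,C) \to 0$ for each
$C \in \calS$. Given a nonempty family $\C \subseteq \calS$, one may ask for the uniform statement
\begin{equation}
\label{umet}
\lim_{n \to \infty} \, \sup_{C \in \C} \, e_n(T,C) \ = \ 0 .
\end{equation}
The stronger property in which the supremum is taken before integrating belongs to
Glivenko--Cantelli theory; for ergodic sampling, see \cite{AdNob10, van13}.

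Adams and Nobel \cite{AdNob17} showed that (\ref{umet}) is governed by an entropy of the family.
All partitions below are finite and measurable, null sets are ignored, and logarithms are to
base 2. Let $H(\Pi) = -\sum_{A \in \Pi} \mu(A) \log \mu(A)$, and let $\vee_{i=1}^n C_i$
be the partition generated by $C_1,\ldots,C_n$. The {\em entropy} of $\C$ is
\[
H(\C) \ = \ \sup_{C_1, C_2, \ldots \in \C} \ \liminf_{n \to \infty} \, \frac1n H(\vee_{i=1}^n C_i).
\]
The purpose of this paper is to give a short proof of their theorem.

\begin{thm}[Adams and Nobel]
\label{mainthm}
Let $\C$ be a family of measurable sets in a Lebesgue probability space.
Then (\ref{umet}) holds for all ergodic measure preserving transformations $T$ of the space
if and only if $H(\C) = 0$.
\end{thm}

\noindent
{\bf Remark:} As in \cite{AdNob17}, a Lebesgue space is taken to be isomorphic to the unit
interval. Nothing is lost by this convention. On a purely atomic space both conditions of
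the theorem hold for every family, by Lemma \ref{entlem} and Proposition \ref{suff} below.
A space consisting of atoms together with an interval must be excluded: its set of atoms is
invariant, so it carries no ergodic transformation.

\subsection{Strong Converse and Corollaries}

The distance from a set $C$ to the nearest union of cells of a partition $\Pi$,
in the metric $\mu(\cdot \sd \cdot)$, is
\begin{equation}
\label{rdef}
r(C,\Pi) \, = \, \sum_{A \in \Pi} \min\{ \mu(A \cap C), \mu(A \setminus C) \}
\, = \, \frac12 - \sum_{A \in \Pi} \Big| \mu(A \cap C) - \frac{\mu(A)}{2} \Big| .
\end{equation}
Define
\[
\rho(\C) \ = \ \inf_{\Pi} \, \sup_{C \in \C} \, r(C,\Pi) \ \in \ [0,1/2].
\]
Let $\Phi$ be the group of invertible measure preserving transformations of a Lebesgue space.
Its weak topology is the coarsest one for which all the maps $\phi \mapsto \phi A$,
$A \in \calS$, are continuous in the metric above. This topology is completely metrizable
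\cite{Hal56}. Write $T_\phi = \phi^{-1} \circ T \circ \phi$.

\begin{thm}
\label{counterthm}
Let $T$ be an ergodic measure preserving transformation of a Lebesgue probability space,
and suppose that $H(\C) > 0$. Then for all $\phi$ in a dense $G_\delta$ subset of $\Phi$,
\[
\inf_{n \geq 1} \, \sup_{C \in \C} \, e_n(T_\phi, C) \ \geq \ \rho(\C) \ > \ 0 .
\]
\end{thm}

This contains the strong converse of \cite{AdNob17}, which assumes that $T$ is invertible
and concludes that the limit superior in $n$ is positive. The bound is attained by
$\C = \calS$, since $\rho(\calS) = 1/2$ and always $e_n(T,C) \leq 2\mu(C)(1-\mu(C)) \leq 1/2$.

The results of \cite{AdNob17} on mixing also follow. To state them, let
\[
\gamma_n(T;A,B) = |\mu(A \cap T^{-n}B) - \mu(A)\mu(B)|
\quad \mbox{and} \quad
\bar\gamma_n = \frac1n \sum_{i=0}^{n-1} \gamma_i .
\]
Thus $T$ is strong mixing if $\gamma_n \to 0$ for each pair $A,B$, and weak mixing if
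$\bar\gamma_n \to 0$ for each pair.

\begin{cor}
\label{mix}
Let $T$ be a strong mixing transformation of a probability space.
\begin{enumerate}
\item[(i)] If $H(\C) = 0$, then $\sup_{A,B \in \C} \gamma_n(T;A,B) \to 0$.
\item[(ii)] If $H(\C) > 0$ and the space is Lebesgue, then for all $\phi$ in a dense
$G_\delta$ subset of $\Phi$,
\[
\limsup_{n \to \infty} \, \sup_{C \in \C} \, \gamma_n(T_\phi;C,C) \ \geq \ \rho(\C)^2/2 \ > \ 0 .
\]
\end{enumerate}
For weak mixing $T$, both statements hold with $\bar\gamma_n$ in place of $\gamma_n$.
\end{cor}

\subsection{Relation to Earlier Work}

The difficulty of Theorem \ref{mainthm} lies in the necessity of zero entropy. The only
earlier proof of this that we know is the one in \cite{AdNob17}, which we describe from the
arXiv version. It refines a Rokhlin tower by names, moves a poorly approximated set $C$ to the
left of each cell of the tower, and defines a new transformation that climbs the rearranged
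tower. It then constructs an isomorphism with the original transformation, shows that the
resulting conjugating map is close to the given one, and estimates the averages on two thin strips,
level by level.

We keep the Baire category framework of that proof and the idea of rearranging $C$ inside the
cells of a partition. Our partition, however, has no relation to the dynamics, and no
transformation is rebuilt. The point is the second formula in (\ref{rdef}). If a set $B$
bisects every cell of $\Pi$, then $C$ can be rearranged inside the cells to lie at distance
$1/2 - r(C,\Pi)$ from $B$. If $B$ is also almost invariant, its averages stay at distance about
$1/2$ from the constants. The averages of the rearranged set therefore miss the constants by
about $r(C,\Pi)$ or more.

The supporting ideas are known. Almost invariant sets are a classical obstruction to rates in the
ergodic theorem; see Krengel \cite{Kre78}, del Junco and Rosenblatt \cite{JunRos79},
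who combine them with category arguments, and Ryzhikov \cite{Ryz25}. Their asymptotic
independence from fixed sets is also standard; see Jones and Schmidt \cite{JonSch87}.
Lemma \ref{entlem} is a numerical form of the equivalence between zero entropy and total
boundedness. That equivalence appears in the journal version of \cite{AdNob17}, has its roots in
work of Kushnirenko \cite{Kus67}, and is treated for families of partitions by Li, Yu and Zhong
\cite{LiYuZho26}. Our proofs of Lemma \ref{entlem}, Proposition \ref{suff} and Corollary
\ref{mix} are condensed forms of arguments in \cite{AdNob17}. No result of these papers
is assumed.

\subsection{Overview of the Paper}

Section \ref{EntSec} compares $H(\C)$ with $\rho(\C)$. Both theorems are proved in
Section \ref{PfSec}, and Corollary \ref{mix} is deduced in Section \ref{MixSec}.

\section{Basic Properties of Entropy}
\label{EntSec}

The function $h(q) = -q \log q - (1-q) \log(1-q)$ is continuous, increasing and concave on
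$[0,1/2]$, with $h(0) = 0$ and $h(1/2) = 1$.

\begin{lem}
\label{entlem}
On any probability space, $2\rho(\C) \leq H(\C) \leq h(\rho(\C))$.
In particular, $H(\C) = 0$ if and only if $\rho(\C) = 0$.
\end{lem}

\noindent
{\bf Proof:} For $A \in \Pi$ let $q_A = \min\{\mu(A \cap C), \mu(A \setminus C)\}/\mu(A)$.
Then $r(C,\Pi) = \sum_A \mu(A) q_A$, while the conditional entropy of $\{C,C^c\}$ given
$\Pi$ is $H(C \, | \, \Pi) = \sum_A \mu(A) h(q_A)$. By concavity,
\[
2 r(C,\Pi) \ \leq \ H(C \, | \, \Pi) \ \leq \ h(r(C,\Pi)) .
\]
For any $\Pi$ and any $C_1, C_2, \ldots \in \C$,
\[
H(\vee_{i=1}^n C_i) \ \leq \ H(\Pi) + \sum_{i=1}^n H(C_i \, | \, \Pi)
\ \leq \ H(\Pi) + n \, h\Big( \sup_{C \in \C} r(C,\Pi) \Big),
\]
which gives the upper bound. For the lower bound, let $\delta < \rho(\C)$ and choose
$C_i \in \C$ successively with $r(C_i, \vee_{j<i} C_j) > \delta$. Then
$H(\vee_{i=1}^n C_i) = \sum_{i=1}^n H(C_i \, | \vee_{j<i} C_j) \geq 2 \delta n$. $\Box$

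\section{Proof of Theorems \ref{mainthm} and \ref{counterthm}}
\label{PfSec}

In this section $T$ is ergodic. Since $M_n$ is a contraction of $L^1$, for all $C, D \in \calS$,
\begin{equation}
\label{lip}
| e_n(T,C) - e_n(T,D) | \ \leq \ 2 \mu(C \sd D) .
\end{equation}

\subsection{Sufficiency of Zero Entropy}

\begin{prop}
\label{suff}
On any probability space, $\limsup_{n} \sup_{C \in \C} e_n(T,C) \leq 2\rho(\C)$.
\end{prop}

\noindent
{\bf Proof:} Fix $\Pi$, and apply (\ref{lip}) with $D$ a union of cells nearest to $C$. This gives
\[
e_n(T,C) \ \leq \ 2 r(C,\Pi) + \sum_{A \in \Pi} e_n(T,A) .
\]
The sum does not depend on $C$, and it tends to zero by the mean ergodic theorem. $\Box$

\subsection{Strong Necessity of Zero Entropy}

Assume now that the space is Lebesgue.

\begin{lem}
\label{ailem}
There are sets $B_1, B_2, \ldots$ of measure $1/2$ such that, as $k \to \infty$,
\begin{enumerate}
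\item[(a)] $\| M_n I_{B_k} - I_{B_k} \| \to 0$ for each $n \geq 1$;
\item[(b)] $\mu(A \cap B_k) \to \mu(A)/2$ for each $A \in \calS$.
\end{enumerate}
\end{lem}

\noindent
{\bf Proof:} Take a set $E$ of measure $1/k$, and let $U_j = \bigcup_{0 \leq i < j} T^{-i} E$.
Then $U_0 = \emptyset$, and $\mu(U_j) \uparrow 1$ by ergodicity. As $\mu$ has no atoms,
for some $j$ there is a set $B_k$ of measure $1/2$ with $U_j \subseteq B_k \subseteq U_{j+1}$. Now
\[
B_k \ \subseteq \ E \cup T^{-1} U_j \ \subseteq \ E \cup T^{-1} B_k ,
\]
so $\mu(B_k \sd T^{-1} B_k) = 2\mu(B_k \setminus T^{-1} B_k) \leq 2/k$.
Hence $\mu(B_k \sd T^{-i} B_k) \leq 2i/k$, which gives (a).
It also follows that every weak limit point in $L^2$ of the bounded sequence $(I_{B_k})$ is
$T$-invariant, and so equals the constant $1/2$ by ergodicity. Thus $I_{B_k} \to 1/2$ weakly,
which gives (b). $\Box$

\vskip.1in

If $\mu(B) = 1/2$, then $\| I_B - c \| = 1/2$ for every constant $c \in [0,1]$.
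For any set $D$, the triangle inequality along $I_B$, $M_n I_B$, $M_n I_D$, $\mu(D)$
therefore gives
\begin{equation}
\label{triangle}
e_n(T,D) \ \geq \ \frac12 - \mu(B \sd D) - \| M_n I_B - I_B \| .
\end{equation}

\begin{prop}
\label{denseprop}
For every $n \geq 1$ and $\delta < \rho(\C)$, the set
\[
G_n(\delta) \ = \ \{ \phi \in \Phi : e_n(T,\phi C) > \delta \mbox{ for some } C \in \C \}
\]
is open and dense in $\Phi$.
\end{prop}

\noindent
{\bf Proof:} Each map $\phi \mapsto e_n(T,\phi C)$ is continuous by (\ref{lip}), so
$G_n(\delta)$ is open.

Let $\phi \in \Phi$. A basic neighborhood $V$ of $\phi$ restricts the images of only finitely many
sets. If $\Pi$ is the partition they generate, then $V$ contains every $\psi \in \Phi$ such that
$\psi A = \phi A$ for all $A \in \Pi$. Choose $C \in \C$ with $r(C,\Pi) > \delta$, and let
$B_k$ be as in Lemma \ref{ailem}.

For each $k$ and each $A \in \Pi$, choose a subset of $\phi A$ of measure $\mu(A \cap C)$ that
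either contains or is contained in $\phi A \cap B_k$. Sets of equal measure in a Lebesgue
space are isomorphic, so there is $\psi_k \in \Phi$ that, for each $A \in \Pi$, maps $A \cap C$
onto the chosen subset and $A \setminus C$ onto the rest of $\phi A$. Then $\psi_k \in V$.
The distance between two nested sets is the difference of their measures, so Lemma \ref{ailem}(b)
and (\ref{rdef}) give
\[
\mu(B_k \sd \psi_k C) \ = \ \sum_{A \in \Pi} \big| \mu(A \cap C) - \mu(\phi A \cap B_k) \big|
\ \longrightarrow \ \frac12 - r(C,\Pi) .
\]
By (\ref{triangle}) and Lemma \ref{ailem}(a),
$\liminf_k e_n(T,\psi_k C) \geq r(C,\Pi) > \delta$.
Hence $\psi_k \in V \cap G_n(\delta)$ for large $k$. $\Box$

\subsection{Proof of Theorem \ref{counterthm}}

Lemma \ref{entlem} gives $\rho(\C) > 0$. By Proposition \ref{denseprop} and Baire's theorem,
$G = \bigcap_{n,m \geq 1} G_n(\rho(\C) - 1/m)$ is a dense $G_\delta$ subset of $\Phi$.
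Since $I_C(T_\phi^i x) = I_{\phi C}(T^i \phi x)$ and $\phi$ preserves $\mu$, we have
$e_n(T_\phi,C) = e_n(T,\phi C)$. Therefore $\sup_{C \in \C} e_n(T_\phi,C) \geq \rho(\C)$
for all $\phi \in G$ and all $n$. $\Box$

\subsection{Proof of Theorem \ref{mainthm}}

If $H(\C) = 0$, then Lemma \ref{entlem} and Proposition \ref{suff} give (\ref{umet}) for every
ergodic $T$. If $H(\C) > 0$, then Theorem \ref{counterthm}, applied to an irrational rotation,
gives an ergodic transformation for which (\ref{umet}) fails. $\Box$

\vskip.1in

\noindent
{\bf Remark:} For Theorem \ref{mainthm} alone, one can dispense with Lemma \ref{ailem}, the group
$\Phi$ and Baire's theorem by choosing the sets $B_k$ first and the transformation afterwards.
Let $\X = [0,1)$ and $0 < \delta < \rho(\C)$. Starting from $\Pi_0 = \{\X\}$, let $B_k$
contain exactly half the measure of each cell of $\Pi_{k-1}$, and put
$\Pi_k = \vee_{j \leq k} B_j$. For odd $k$, take $C_k \in \C$ with $r(C_k,\Pi_{k-1}) > \delta$ and
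choose $B_k$ nested with $C_k$ in each cell, so that $\mu(B_k \sd C_k) < 1/2 - \delta$ by
(\ref{rdef}). For even $k$, take the left half of each cell.

The sum of the diameters of the cells at most doubles at an odd step and does not grow at an even
step. The $4^k$ cells of $\Pi_{2k}$ thus have mean diameter at most $2^{-k}$, so almost every $x$
is determined by the independent fair digits $I_{B_k}(x)$. These digits therefore identify $\X$
with the coin tossing space $\{0,1\}^{\mathbb N}$. Let $T$ be the dyadic odometer (addition of one
with carry), which is ergodic. It changes the $k$th digit with probability $2^{1-k}$, so
(\ref{triangle}) gives $e_n(T,C_k) \geq \delta - n 2^{1-k}$ for odd $k$.
Hence $\sup_{C \in \C} e_n(T,C) \geq \delta$ for every $n$.

\section{Uniform Strong and Weak Mixing}
\label{MixSec}

\noindent
{\bf Proof of Corollary \ref{mix}:} Fix $\Pi$. Replacing $A$ and $B$ by nearest unions of cells
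gives
\[
\gamma_n(T;A,B) \ \leq \ 2r(A,\Pi) + 2r(B,\Pi) + \sum_{P,Q \in \Pi} \gamma_n(T;P,Q) ,
\]
and by averaging the same holds for $\bar\gamma_n$. Under the relevant mixing hypothesis the
sum tends to zero, so (i) follows from Lemma \ref{entlem}.

For (ii), note that $T$ is ergodic, and take $\phi$ as in Theorem \ref{counterthm}. Bounding the
$L^1$ norm by the $L^2$ norm and expanding the square, we find
\[
e_n(T_\phi,C)^2 \ \leq \ \frac{1}{n^2} \sum_{i,j=0}^{n-1} \gamma_{|i-j|}(T_\phi;C,C)
\ \leq \ 2 \bar\gamma_n(T_\phi;C,C) .
\]
Consequently, for every $n$,
\[
\frac{\rho(\C)^2}{2} \ \leq \ \sup_{C \in \C} \bar\gamma_n(T_\phi;C,C)
\ \leq \ \frac1n \sum_{i=0}^{n-1} \, \sup_{C \in \C} \gamma_i(T_\phi;C,C) .
\]
This proves (ii) for both $\bar\gamma_n$ and $\gamma_n$. $\Box$

\end{document}
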